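\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A.1}
\newtheorem*{propA}{Proposition A.2}
\newcommand{\M}{{\bf M}}
\newcommand{\R}{{\bf R}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp Sobolev inequality]{\bf A sharp Sobolev inequality under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(t)$ be a Ricci flow on a compact manifold of dimension $n$. We prove that every time slice satisfies the isoperimetric inequality and the $L^p$ Sobolev inequalities, $1\le p<n$, perturbed by a scalar curvature term. The leading constant is the best Euclidean constant multiplied by $e^{-\mu(g(0),t)/n}$, where $\mu$ is Perelman's entropy, and it cannot be lowered. No curvature assumption is made. For $p=2$ the scalar curvature enters with the coefficient of the conformal Laplacian. As consequences we obtain a lower bound for the Yamabe constant along the flow and an explicit non-collapsing estimate. The proof rests on a new family of monotone entropies.
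\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge2$. For $1\le p<n$ and $p^*=np/(n-p)$, the Sobolev imbedding reads
\begin{equation}\label{sob}
\|v\|_{p^*}\le A\|\nabla v\|_p+B\|v\|_p,\qquad v\in W^{1,p}(\M).
\end{equation}
By Aubin \cite{Au}, the infimum of the admissible $A$ is the best constant $K(n,p)$ of $\R^n$. Let $q=p/(p-1)$ and let $\omega_n$ be the volume of the unit ball. The value found in \cite{Au,Ta} can be written as
\begin{equation}\label{K}
K(n,p)^{-p}=n\Big(\frac{n-p}{p}\Big)^{p-1}\Big(\frac{Z_p\,\Gamma(n/p)}{\Gamma(n)}\Big)^{p/n},
\qquad Z_p=\int_{\R^n}e^{-|y|^q/q}\,dy .
\end{equation}
Here $Z_p=\omega_nq^{n/q}\Gamma(1+n/q)$ for $p>1$, and $Z_1=\omega_n$ is the limiting value. The case $p=1$ is the isoperimetric inequality.

Under the Ricci flow $\partial_tg=-2Ric$, the curvature and injectivity radius bounds that control $B$ are lost. Zhang \cite{Z} showed that for $p=2$ the inequality survives once $|\nabla v|^2$ is replaced by $|\nabla v|^2+\frac14Rv^2$, where $R$ is the scalar curvature; see also Ye \cite{Y1} and Hsu \cite{Hs}. Li and Wang \cite{LW} treated shrinking solitons. Chan, Ma and Zhang \cite{CMZ}, building on Bamler \cite{Ba}, obtained local versions and versions for ancient flows. In these results the leading constant is known only up to a dimensional factor.

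Less is known for $p<2$. Ye \cite{Y2} proved inequalities for $1<p<2$ whose constants involve $\max R$ and the negative part of the Ricci curvature at time $t$. Tian and Zhang \cite{TZ} proved the case $p=1$ for the K\"ahler Ricci flow on Fano manifolds, using Perelman's bounds on the scalar curvature and the Ricci potential. Koirala \cite{Ko} recently proved a sharp Gaussian isoperimetric inequality for conjugate heat kernel measures. For the Riemannian volume under a general Ricci flow, we know of no earlier isoperimetric inequality, sharp or not.

In this paper we find the sharp leading constant, for every $p$ and every compact Ricci flow. For a smooth function $u=e^{-f}>0$ with $\int u\,dg=1$, Perelman's entropy \cite{P} is
\[
\W(g,u,\tau)=\int\big(\tau(|\nabla f|^2+R)+f\big)u\,dg-\frac n2\ln(4\pi\tau)-n .
\]
Put $\mu(g,\tau)=\inf_u\W(g,u,\tau)$ and $\nu(g)=\inf_{\tau>0}\mu(g,\tau)$. We recall from \cite[\S3]{P} that $\mu(g,\tau)$ is finite and continuous in $\tau$, is negative for small $\tau$, and tends to $0$ as $\tau\to0$. Along the flow, $\mu(g(t),\tau_0-t)$ and $\nu(g(t))$ are nondecreasing. We write $R_0=\min R(\cdot,0)$. The maximum principle gives $R\ge R_0$ and $R\ge-n/(2t)$.

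Our main result is the following.

\begin{theorem}\label{main}
Let $g(t)$, $0\le t<T\le\infty$, be a Ricci flow on a compact manifold $\M$ of dimension $n\ge2$. Fix $t\in(0,T)$ and put
\[
\theta=e^{\mu(g(0),t)/n},\qquad V=R(\cdot,t)-R_0+\frac n{2t}>0 .
\]
Then the following hold with respect to $g(t)$.

(a). For every set $E\subset\M$ of finite perimeter,
\[
n\omega_n^{1/n}\,\theta\,|E|^{(n-1)/n}\le|\partial E|+\int_E\sqrt V\,dg(t).
\]

(b). If $n\ge3$ and $1\le p\le2$, then for all $v\in W^{1,p}(\M)$,
\[
\theta^p\|v\|_{p^*}^p\le K(n,p)^p\int\big(|\nabla v|^2+c_{n,p}Vv^2\big)^{p/2}dg(t),
\quad c_{n,p}=\frac{(n-p)^2}{p^2(n-1)(n-2)} .
\]
In particular,
\[
\|v\|^2_{2n/(n-2)}\le K(n,2)^2e^{-2\mu(g(0),t)/n}\int\Big(|\nabla v|^2+\frac{n-2}{4(n-1)}Vv^2\Big)dg(t).
\]

(c). If $1\le p<n$, then for all $v\in W^{1,p}(\M)$,
\[
\theta\|v\|_{p^*}\le K(n,p)\|\nabla v\|_p+C(n,p)\|\sqrt V\,v\|_p ,
\]
where $C(n,p)$ depends only on $n$ and $p$.
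\end{theorem}

{\it Remark.} (1). The constant $K(n,p)$, the exponent in $\theta$, and the dimension-free coefficient $1$ of $\sqrt V$ in (a) are optimal, in the sense of Proposition A.2 below. We make no such claim for $c_{n,p}$. For $p>2$ we prove only the additive form (c), and we do not know whether an inequality of the form (b) holds.

(2). Since $c_{n,2}<\frac14$ and $V>0$, part (b) gives the inequality of \cite[Theorem 1.1]{Z} with $A=K(n,2)^2\theta^{-2}$ and $B=\frac14A(\frac n{2t}-R_0)$. The growth of $B$ as $t\to0$ is harmless. Indeed, if $T<\infty$, then $\theta_*=\inf_{0<t<T}\theta$ lies in $(0,1)$, and Aubin's theorem for $g(0)$ covers a short initial interval. So the leading constant $K(n,p)/\theta_*$ works on all of $[0,T)$, with a lower order constant independent of $t$.

(3). All three inequalities are scale invariant. If $T=1$, they therefore hold for the normalized metrics $\tilde g=g(t)/(1-t)$, with $V$ replaced by $\tilde R+(1-t)(\frac n{2t}-R_0)$. Thus the constant $B$ in \cite[Theorem 1.1(b)]{Z} can be taken to tend to zero at the singular time.

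(4). Any earlier time may serve as the initial time. Starting at $t/2$, we may replace $V$ by $R+2n/t$, so that $g(0)$ enters only through $\theta$. On a compact ancient flow we have $R\ge0$, and letting the initial time tend to $-\infty$ gives (a)--(c) with $V=R$ and $\theta=\inf_te^{\nu(g(t))/n}$. This is a Ricci flow counterpart of Brendle's inequality \cite{Br} for $Ric\ge0$, with $\theta^n$ in place of the asymptotic volume ratio. For submanifolds, compare the sharp $L^2$ inequality of Case and Mengesha \cite{CM}.

\medskip

The number $c_{n,2}$ is the coefficient in the conformal Laplacian. Accordingly, the proof also controls the Yamabe constant
\[
Y(\M,[g])=\inf_{v\ne0}\ \|v\|_{2n/(n-2)}^{-2}\int\Big(\frac{4(n-1)}{n-2}|\nabla v|^2+Rv^2\Big)dg ,
\]
whose evolution under Ricci flow was studied in \cite{CL}.

\begin{corollary}\label{yam}
Let $n\ge3$. Every metric $g$ on $\M$ with $\nu(g)>-\infty$ satisfies
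\[
Y(\M,[g])\ge Y({\bf S}^n)\,e^{2\nu(g)/n}.
\]
Hence, if $\nu(g(0))>-\infty$, for instance if $R_0>0$, then $Y(\M,[g(t)])\ge Y({\bf S}^n)e^{2\nu(g(0))/n}$ for as long as the Ricci flow exists.
\end{corollary}

Part (a) yields a non-collapsing estimate which has the Euclidean constant and needs only averages of $\sqrt V$.

\begin{corollary}\label{noncol}
In the setting of Theorem \ref{main}, suppose that the average of $\sqrt V$ over $B(x,\sigma)$ is at most $\kappa$ for all $0<\sigma\le r$. Then
\[
|B(x,r)|_{g(t)}\ge e^{\mu(g(0),t)-\kappa r/2}\,\omega_nr^n .
\]
\end{corollary}

The long time growth of the constants and the examples showing sharpness are treated in the addendum.

\section{Proof of Theorem 1.1}

We replace the term $\tau(|\nabla f|^2+R)$ in $\W$ by a concave function of $|\nabla f|^2+R$, chosen so that the entropy remains monotone. This carries the sharp Euclidean $L^p$ log Sobolev inequalities \cite{DD,Ge} over to the Ricci flow for $1\le p\le2$. We then pass to Sobolev inequalities without losing any constant.

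\medskip

{\bf Step 1.} We construct the concave function.

\begin{lemma}\label{G}
Let $1<p\le2$ and $\rho>0$. There is a smooth function $G(\tau,s)$, defined for $\tau>0$ and $s\ge0$, such that, with primes denoting $\partial_s$,
\begin{gather}
G'>0,\qquad G''\le0,\qquad 2G'+4sG''>0,\label{G1}\\
\partial_\tau G=s-\frac{n-1}{2G'}-\frac1{2G'+4sG''},\label{G2}\\
-\frac n2\ln(4\pi\tau)+\ln(\rho^nZ_p)-\frac{n^{2/q}\rho^2}{4\tau}\ \le\ G-\tau s\ \le\ \frac{\rho^p}{p}s^{p/2}.\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
On $\R^n$ put
\[
C_0(y)=\frac{|y|^q}{q\rho^q},\qquad
\gamma_\tau(y)=(4\pi\tau)^{-n/2}e^{-|y|^2/4\tau},\qquad
C(\tau,\cdot)=-\ln\big(\gamma_\tau*e^{-C_0}\big).
\]
Then $\partial_\tau C=\Delta C-|DC|^2$. We will take the Legendre transform of $C$; its evolution under the heat flow is also used in \cite{CGNT}.

First we show that $C$ is an increasing convex function of $|x|^2$. This is a variant of a known log-concavity property of noncentral chi-square laws \cite{FR}. The mean of $e^{b\,\omega_1}$ over the unit sphere is $\sum_j\Gamma(\frac n2)(b/2)^{2j}/(j!\,\Gamma(\frac n2+j))$. So, in polar coordinates and with $\lambda=|x|^2/4\tau$,
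\[
C=\lambda-\ln\Phi(\lambda),\qquad\Phi(\lambda)=\sum_{j\ge0}\frac{a_j\lambda^j}{j!},\qquad
a_j=\frac1{\Gamma(\frac n2+j)}\int_0^\infty\eta^{\frac n2+j-1}e^{-\psi(\eta)}d\eta ,
\]
where $\psi(\eta)=\eta+(4\tau\eta)^{q/2}/(q\rho^q)$. Since $q\ge2$, the function $\psi'$ is nondecreasing, and $\psi'>1$ for $\eta>0$. Integration by parts gives
\[
\frac{a_j}{a_{j+1}}=\frac{\int_0^\infty\psi'\,\eta^\alpha e^{-\psi}d\eta}{\int_0^\infty\eta^\alpha e^{-\psi}d\eta},\qquad\alpha=\frac n2+j .
\]
The $\alpha$-derivative of the right side is the covariance of the nondecreasing functions $\psi'$ and $\ln\eta$, and so is nonnegative. Hence $b_j=a_{j+1}/a_j$ is nonincreasing and less than $1$. Now $\Phi'/\Phi$ is the mean of $b_j$ for the weights $a_j\lambda^j/j!$, and $\lambda(\Phi'/\Phi)'$ is the covariance of $b_j$ and $j$, which is nonpositive. Therefore $C=c(\tau,z)$ with $z=|x|^2$, where $c$ is smooth for $z\ge0$, $c_z>0$ and $c_{zz}\ge0$.

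It follows that $D^2C\ge2c_z(\tau,0)\,Id$. So $x\mapsto\xi=DC(x)$ is a diffeomorphism of $\R^n$, and the Legendre transform $H(\tau,\xi)=\sup_x(x\cdot\xi-C(\tau,x))$ satisfies
\begin{equation}\label{H}
DH=x,\qquad D^2H=(D^2C)^{-1},\qquad\partial_\tau H=-\partial_\tau C=|\xi|^2-\tr(D^2H)^{-1}.
\end{equation}
Put $s=|\xi|^2=4zc_z^2$. Since $\partial s/\partial z>0$, we can solve smoothly for $z$, and $H=2zc_z-c$ becomes a smooth function $G(\tau,s)$. From $\xi=2c_zx$ and $x=2G'\xi$ we get $G'=1/(4c_z)$, which is positive and nonincreasing in $s$. The eigenvalues of the positive matrix $D^2H$ are $2G'$, taken $n-1$ times, and $2G'+4sG''$. This proves \eqref{G1}, and \eqref{H} becomes \eqref{G2}.

For \eqref{G3}, Young's inequality $y\cdot\xi-C_0(y)\le\rho^p|\xi|^p/p$ gives
\[
x\cdot\xi-C=\ln\int e^{(x-y)\cdot\xi}\gamma_\tau(x-y)\,e^{y\cdot\xi-C_0(y)}dy\le\tau|\xi|^2+\frac{\rho^p}p|\xi|^p .
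\]
On the other hand, the choice $x=2\tau\xi$ gives
\[
H\ge\tau|\xi|^2-\frac n2\ln(4\pi\tau)+\ln\int e^{y\cdot\xi-|y|^2/4\tau}e^{-C_0(y)}dy .
\]
Under the probability measure $e^{-C_0}dy/(\rho^nZ_p)$, the mean of $y$ is $0$ and the mean of $|y|^q$ is $n\rho^q$. So the mean of $|y|^2$ is at most $n^{2/q}\rho^2$, and Jensen's inequality gives the lower bound.
\end{proof}

{\bf Step 2.} We prove the monotonicity formula.

\begin{lemma}\label{mono}
Let $G$ satisfy \eqref{G1} and \eqref{G2}. Let $\tau>0$ be a backward time, so that $\partial_\tau g=2Ric$, and let $u=e^{-f}$ be a solution of $\partial_\tau u=\Delta u-Ru$ with $\int u\,dg=1$. Put $s=|\nabla f|^2+R-R_0$. Then
\[
\W_G(\tau)=\int\big(G(\tau,s)+f\big)u\,dg+R_0\tau-n
\]
is nonincreasing in $\tau$.
\end{lemma}

The choice $G=\tau s-\frac n2\ln(4\pi\tau)$ gives Perelman's entropy.

\begin{proof}
We omit $dg$. Put $L=\partial_\tau-\Delta+2\nabla f\cdot\nabla$ and $\dv_fX=\dv X-X\cdot\nabla f$. For any function $\phi$ and vector field $X$,
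\begin{equation}\label{parts}
\begin{gathered}
\frac d{d\tau}\int\phi u=\int(\partial_\tau\phi+\Delta\phi)u=\int(L\phi)u,\\
\int\phi(\dv_fX)u=-\int(X\cdot\nabla\phi)u .
\end{gathered}
\end{equation}
We have $\partial_\tau f=\Delta f-|\nabla f|^2+R$ and $\partial_\tau R=-\Delta R-2|Ric|^2$. Together with Bochner's formula, these give
\begin{align*}
L|\nabla f|^2&=-2|\nabla^2f|^2-4Ric(\nabla f,\nabla f)+2\nabla R\cdot\nabla f,\\
LR&=-2\Delta R-2|Ric|^2+2\nabla R\cdot\nabla f .
\end{align*}
Set $S=Ric+\nabla^2f$ and $X=2Ric(\nabla f)-\nabla R$. By the contracted Bianchi identity,
\[
\dv_fX=2\langle Ric,\nabla^2f\rangle-2Ric(\nabla f,\nabla f)+2\nabla R\cdot\nabla f-\Delta R .
\]
Consequently
\[
Ls=-2|S|^2+2\dv_fX,\qquad\nabla s+X=2S(\nabla f).
\]
Since $L(G(\tau,s))=\partial_\tau G+G'Ls-G''|\nabla s|^2$, we obtain from \eqref{parts}
\begin{align*}
\frac d{d\tau}\int Gu&=\int\big(\partial_\tau G-2G'|S|^2-G''(2X\cdot\nabla s+|\nabla s|^2)\big)u\\
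&=\int\big(\partial_\tau G-2G'|S|^2-4G''|S(\nabla f)|^2+G''|X|^2\big)u .
\end{align*}
Also
\[
\frac d{d\tau}\int fu=\int(2\Delta f-|\nabla f|^2+R)u=\int(2\tr S-s)u-R_0 .
\]

Let $Q=2G'\,Id+4G''\,\nabla f\otimes\nabla f$. Since $R\ge R_0$, we have $|\nabla f|^2\le s$. By \eqref{G1},
\begin{equation}\label{eig}
2G'+4|\nabla f|^2G''\ge2G'+4sG''>0 ,
\end{equation}
so $Q$ is positive definite. Moreover
\[
2\tr S-2G'|S|^2-4G''|S(\nabla f)|^2=2\tr S-\tr(SQS)=\tr Q^{-1}-|Q^{1/2}S-Q^{-1/2}|^2 .
\]
Adding the two derivatives and using \eqref{G2}, we arrive at
\begin{align*}
\frac{d\W_G}{d\tau}={}&-\int|Q^{1/2}S-Q^{-1/2}|^2u+\int G''|X|^2u\\
&+\int\Big(\frac1{2G'+4|\nabla f|^2G''}-\frac1{2G'+4sG''}\Big)u .
\end{align*}
All three terms are nonpositive, by \eqref{G1} and \eqref{eig}.
\end{proof}

{\bf Step 3.} We show that for $1\le p\le2$ and every smooth $u>0$ with $\int u\,dg(t)=1$,
\begin{equation}\label{lsi}
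\int\big(|\nabla\ln u|^2+V\big)^{p/2}u\,dg(t)\ge\theta^p\,ne^{p-1}Z_p^{p/n}\exp\Big(\frac pn\int u\ln u\,dg(t)\Big).
\end{equation}

The case $p=1$ follows by letting $p\to1$, so assume $p>1$. Solve the conjugate heat equation backward from $u$ at time $t$, and let $u_0$ be the solution at time $0$. Apply Lemma \ref{mono} with the function $G$ of Lemma \ref{G}, where $\tau=\epsilon$ at time $t$ and $\tau=t+\epsilon$ at time $0$. This gives $\W_G(\epsilon)\ge\W_G(t+\epsilon)$. We use the upper bound in \eqref{G3} on the left and the lower bound on the right, where the terms containing $R_0$ cancel. Letting $\epsilon\to0$, we find
\begin{equation}\label{lin}
\frac{\rho^p}p\int s^{p/2}u-\int u\ln u-n\ge\W(g(0),u_0,t)+\ln(\rho^nZ_p)-\frac{n^{2/q}\rho^2}{4t}.
\end{equation}
The integrals on the left are taken at time $t$, and $\W(g(0),u_0,t)\ge n\ln\theta$.

Let $D=\int(s+\frac n{2t})^{p/2}u$, which is the left side of \eqref{lsi}. Since $p/2\le1$, the reverse Minkowski inequality gives $(\int s^{p/2}u)^{2/p}\le D^{2/p}-\frac n{2t}$. Hence
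\[
\int s^{p/2}u\le D\Big(1-\frac n{2t}D^{-2/p}\Big)^{p/2}\le D\Big(1-\frac{pn}{4t}D^{-2/p}\Big).
\]
Choose $\rho^p=n/D$. Then
\[
\frac{\rho^p}p\int s^{p/2}u\le\frac np-\frac{n^2}{4t}D^{-2/p}=\frac np-\frac{n^{2/q}\rho^2}{4t}.
\]
So \eqref{lin} yields
\[
\frac np-n-\int u\ln u\ge n\ln\theta+\frac np\ln\frac nD+\ln Z_p ,
\]
which is \eqref{lsi}.

\medskip

{\bf Step 4.} We prove (a).

We may assume $|E|>0$. Choose smooth positive densities $u_j$ which are uniformly bounded, converge almost everywhere to ${\bf 1}_E/|E|$, and satisfy $\int|\nabla u_j|\to|\partial E|/|E|$. For $p=1$ the left side of \eqref{lsi} is at most $\int(|\nabla u_j|+\sqrt Vu_j)$, while $\int u_j\ln u_j\to-\ln|E|$. In the limit,
\[
\frac1{|E|}\Big(|\partial E|+\int_E\sqrt V\Big)\ge n\omega_n^{1/n}\theta\,|E|^{-1/n}.
\]

{\bf Step 5.} We prove (b). It follows from \eqref{lsi} and the next lemma, in which the metric is fixed.

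\begin{lemma}\label{static}
Let $(\M,g)$ be compact with $n\ge3$, and let $1\le p\le2$ and $\theta>0$. Let $V$ be a continuous function, with $V\ge0$ if $p<2$. If \eqref{lsi} holds with respect to $g$ for all smooth positive densities $u$, then the inequality in Theorem \ref{main}(b) holds with respect to $g$.
\end{lemma}

\begin{proof}
The argument combines two familiar devices: writing a negative power as a mixture of exponentials, and monotone transport to the extremal function, as in \cite{CNV}.

By density we may assume that $v$ is smooth and positive, with $\|v\|_{p^*}=1$. Put $w=v^{-p/(n-p)}$, and for $\lambda>0$ let
\[
m(\lambda)=\int e^{-\lambda w}dg,\qquad D(\lambda)=\int\big(\lambda^2|\nabla w|^2+V\big)^{p/2}e^{-\lambda w}dg .
\]
We estimate $\mathcal I=\int_0^\infty\lambda^{n-p-1}D(\lambda)\,d\lambda$ from both sides.

At each point of $\M$, the probability measure $w^n\lambda^{n-1}e^{-\lambda w}d\lambda/\Gamma(n)$ gives $\lambda^{-2}$ the mean $w^2/((n-1)(n-2))$. By Jensen's inequality, which is an equality when $p=2$,
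\begin{equation}\label{up}
\begin{aligned}
\mathcal I&\le\Gamma(n)\int w^{-n}\Big(|\nabla w|^2+\frac{Vw^2}{(n-1)(n-2)}\Big)^{p/2}dg\\
&=\Gamma(n)\Big(\frac p{n-p}\Big)^p\int\big(|\nabla v|^2+c_{n,p}Vv^2\big)^{p/2}dg .
\end{aligned}
\end{equation}

Next apply \eqref{lsi} to $u=e^{-\lambda w}/m$, for which $\int u\ln u=\lambda m'/m-\ln m$. This gives
\[
D(\lambda)\ge\theta^pne^{p-1}Z_p^{p/n}\,m^{1-p/n}\exp\Big(\frac pn\frac{\lambda m'}m\Big).
\]
Put $a=n/p>1$, $\lambda=e^r$ and $y(r)=\lambda^nm(\lambda)/\Gamma(n)$, and let dots denote $d/dr$. Then $\int y\,dr=\int w^{-n}dg=1$ and $\dot y/y=n+\lambda m'/m$. Therefore
\begin{equation}\label{low}
\mathcal I\ge\theta^pne^{-1}Z_p^{p/n}\,\Gamma(n)^{1-p/n}\int_{-\infty}^\infty y\,h\,dr,\qquad h=y^{-1/a}e^{\dot y/(ay)} .
\end{equation}

We claim that
\begin{equation}\label{oned}
\int_{-\infty}^\infty y\,h\,dr\ge\frac{e\,\Gamma(a)^{1/a}}{a-1}.
\end{equation}
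Define an increasing diffeomorphism $z:\R\to(0,\infty)$ by
\[
\int_{-\infty}^ry=\frac1{\Gamma(a)}\int_0^{z(r)}\sigma^{a-1}e^{-\sigma}d\sigma,\qquad\text{so that}\qquad\Gamma(a)\,y=z^{a-1}e^{-z}\dot z .
\]
Let $h_0=e\,\Gamma(a)^{1/a}/z$. The last identity gives
\[
1+\ln\frac h{h_0}=\frac1a\Big(\frac{\dot y}y+z-\ln\frac{\dot z}z\Big).
\]
We use $h\ge h_0(1+\ln(h/h_0))$ and then $\dot z/z-\ln(\dot z/z)\ge1$ to obtain
\begin{align*}
\frac{a\,y\,h}{e\,\Gamma(a)^{1/a}}&\ge\frac{\dot y}z+y-\frac yz\ln\frac{\dot z}z\\
&=\frac d{dr}\Big(\frac yz\Big)+y+\frac yz\Big(\frac{\dot z}z-\ln\frac{\dot z}z\Big)
\ \ge\ \frac d{dr}\Big(\frac yz\Big)+y+\frac yz .
\end{align*}
As $r\to-\infty$, $y$ is comparable to $e^{nr}$ and $z$ to $e^{pr}$, so $y/z\to0$. At the upper end the boundary term is nonnegative. Also $\int(y/z)\,dr=\Gamma(a-1)/\Gamma(a)=1/(a-1)$. Integrating, we get \eqref{oned}.

Since $a-1=(n-p)/p$, the estimates \eqref{up}, \eqref{low} and \eqref{oned} combine to
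\[
\int\big(|\nabla v|^2+c_{n,p}Vv^2\big)^{p/2}dg\ge\theta^pn\Big(\frac{n-p}p\Big)^{p-1}\Big(\frac{Z_p\Gamma(n/p)}{\Gamma(n)}\Big)^{p/n}.
\]
By \eqref{K}, the right side equals $\theta^pK(n,p)^{-p}$.
\end{proof}

{\bf Step 6.} We deduce (c) from (a).

By density we may assume that $v$ is a positive Morse function. For $0<k<\max v$, let $m(k)$ be the volume of $\{v>k\}$, let $P(k)$ be the area of $\{v=k\}$, and put $I(k)=n\omega_n^{1/n}m(k)^{(n-1)/n}$. Part (a) says that
\begin{equation}\label{level}
\theta I(k)\le P(k)+\int_{\{v>k\}}\sqrt V .
\end{equation}
If $p=1$, we integrate in $k$. The coarea formula and $\|v\|_{n/(n-1)}\le\int m^{(n-1)/n}dk$ then give (c), with $C(n,1)=K(n,1)$.

Let $p>1$. We symmetrize only the part of $v$ that the perimeters control. Define
\[
\chi(k)=\int_0^k\min\Big\{\theta,\frac{P(j)}{I(j)}\Big\}dj ,
\]
which vanishes on $[0,\min v]$. Let $U$ be the radial function on $\R^n$ that equals $\chi(k)$ on the sphere enclosing volume $m(k)$, and that vanishes outside the ball of volume $|\M|$. It is continuous, radially nonincreasing, $C^1$ off the origin and finitely many spheres, and equimeasurable with $\chi(v)$. At a regular value $k\in(\min v,\max v)$ we have $-m'(k)=\int_{\{v=k\}}|\nabla v|^{-1}$, and on the corresponding sphere $|\nabla U|=\chi'I/(-m')\le P/(-m')$. By H\"older's inequality on the level sets and the coarea formula,
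\[
\int_{\R^n}|\nabla U|^p\le\int_{\min v}^{\max v}P^p(-m')^{1-p}dk\le\int_\M|\nabla v|^p .
\]
The Euclidean Sobolev inequality therefore gives
\begin{equation}\label{good}
\|\chi(v)\|_{p^*}\le K(n,p)\|\nabla v\|_p .
\end{equation}

By \eqref{level}, $0\le\theta-\chi'(j)\le I(j)^{-1}\int_{\{v>j\}}\sqrt V$. Since $I$ is nonincreasing, Fubini's theorem shows that
\begin{align*}
0\le\theta v(x)-\chi(v(x))&\le\int_\M\sqrt{V(y)}\int_0^{\min\{v(x),v(y)\}}\frac{dj}{I(j)}\,dg(y)\\
&\le\int_\M J(x,y)\sqrt{V(y)}\,v(y)\,dg(y),
\end{align*}
where $J(x,y)=1/I(\min\{v(x),v(y)\})$. The kernel $J$ is symmetric and $J(x,y)\le1/I(v(y))$. Moreover $|\{y:m(v(y))<\sigma\}|\le\sigma$ for all $\sigma>0$. Hence the weak $L^{n/(n-1)}$ norm of $J$ in either variable is at most $K(n,1)$, uniformly in the other variable. By the weak type Young inequality \cite[Theorem 6.36]{Fo}, such a kernel maps $L^p$ to $L^{p^*}$ for $1<p<n$, with norm bounded in terms of $n$ and $p$. Thus
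\[
\|\theta v-\chi(v)\|_{p^*}\le C(n,p)\|\sqrt V\,v\|_p .
\]
Together with \eqref{good}, this proves (c) and completes the proof of Theorem \ref{main}. \qed

\medskip

{\bf Proof of Corollary \ref{yam}.} For a positive density $u$, let $\mathcal F=\int(|\nabla\ln u|^2+R)u\,dg$. Since $\W(g,u,\tau)\ge\nu(g)$ for arbitrarily large $\tau$, we have $\mathcal F>0$. Taking $\tau=n/(2\mathcal F)$ gives
\[
\mathcal F\ge2\pi en\,e^{2\nu(g)/n}\exp\Big(\frac2n\int u\ln u\,dg\Big).
\]
As $Z_2=(2\pi)^{n/2}$, this is \eqref{lsi} with $p=2$, $V=R$ and $\theta=e^{\nu(g)/n}$. The first assertion now follows from Lemma \ref{static} and the identity $Y({\bf S}^n)=\frac{4(n-1)}{n-2}K(n,2)^{-2}$. The second follows from the monotonicity of $\nu$. \qed

\medskip

{\bf Proof of Corollary \ref{noncol}.} Put $b(\sigma)=|B(x,\sigma)|^{1/n}$. For almost every $\sigma$, the perimeter of $B(x,\sigma)$ is at most $(b^n)'(\sigma)$. So (a) gives $b'+\kappa b/n\ge\omega_n^{1/n}\theta$. Integrating and using Jensen's inequality,
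\[
b(r)\ge\omega_n^{1/n}\theta\int_0^re^{-\kappa\sigma/n}d\sigma\ge\omega_n^{1/n}\theta\,r\,e^{-\kappa r/2n}.\qed
\]

\section{Addendum}

In this section we discuss the behavior of the constants for large time, and then their sharpness.

When the first eigenvalue of $-4\Delta+R$ for $g(0)$ is negative, $\theta^{-1}$ grows exponentially in $t$, as do the constants in \cite{Z,Y1}. This can be avoided by restarting the flow at time $t/2$.

\begin{thmA}
Suppose the Ricci flow exists for all $t\ge0$, and let $1\le p<n$. There is a constant $C$, depending only on $g(0)$ and $p$, such that for all $t\ge2$ and $v\in W^{1,p}(\M)$,
\[
\|v\|_{p^*}\le C\sqrt t\,\big(\|\nabla v\|_p+\|\sqrt{R^+}\,v\|_p\big)+C\|v\|_p
\]
with respect to $g(t)$, where $R^+=\max\{R,0\}$.
\end{thmA}

{\it Remark.} Some growth is necessary. For a homogeneous flow on a compact quotient of the Heisenberg group, both the curvature and the volume of unit balls tend to zero. We do not know the optimal power of $t$. The comparison of $\W$ with the Nash entropy in the proof is that of \cite{CMZ}.

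\begin{proof}
Put $t_1=t/2\ge1$. We claim that
\begin{equation}\label{poly}
\mu(g(t_1),t_1)\ge-\frac n2\ln t_1-C .
\end{equation}
Extend a positive density $u=e^{-f}$ at time $t_1$ to a solution of the conjugate heat equation on $[0,t_1]$. At time $r$, put $\tau=2t_1-r$ and
\[
\mathcal F=\int(|\nabla f|^2+R)u,\qquad N=\int fu-\frac n2\ln(4\pi\tau)-\frac n2,\qquad W=\tau\mathcal F+N-\frac n2 .
\]
Here $W=\W(g(r),u,\tau)$ is nondecreasing in $r$. Since $\frac d{dr}\int fu=-\mathcal F$, we have $\frac d{dr}(\tau N)=-W$. Integration over $[0,t_1]$ gives $2N(0)-N(t_1)\le W(t_1)$. The bound $R(\cdot,t_1)\ge-n/(2t_1)$ gives $N(t_1)\le W(t_1)+n$. Hence $W(t_1)\ge N(0)-n/2$.

Let $\mathcal K(x,r;y,0)$ be the heat kernel of the flow, and let $\Lambda=\max_{x,y}\mathcal K(x,1;y,0)$. The maximum principle in the variables $(x,r)$ shows that $\mathcal K(x,t_1;y,0)\le\Lambda$. So
\[
u(y,0)=\int\mathcal K(x,t_1;y,0)\,u(x,t_1)\,dg(t_1)\le\Lambda ,
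\]
and $N(0)\ge-\ln\Lambda-\frac n2\ln(8\pi t_1)-\frac n2$. This proves \eqref{poly}.

Now apply Theorem \ref{main}(c) with initial time $t_1$. Then $\theta^{-1}\le C\sqrt t$ by \eqref{poly}, and $V\le R^++2n/t$.
\end{proof}

Finally we justify Remark (1) of the introduction. Parts (a) and (b) of Theorem \ref{main} imply inequalities of the form (c) with the same leading constant, so it suffices to test that constant in (c).

\begin{propA}
(i). For every $n$ and $p$, part (c) fails if $K(n,p)$ is replaced by a smaller number, however large $C(n,p)$ is.

(ii). For $n=4$ and every $p$, part (c) fails if $\theta$ is replaced by $\theta^\beta$ with $0\le\beta<1$, however large $C(4,p)$ is.

(iii). For any $\beta<1$, part (a) fails in all sufficiently high dimensions if $\sqrt V$ is replaced by $\beta\sqrt V$.
\end{propA}

\begin{proof}
(i). Any constant $A$ in \eqref{sob} is at least $K(n,p)$, and $\theta\to1$ as $t\to0$.

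(ii). The Kummer construction (see \cite{Do}) gives Ricci flat metrics $g_i$ on the K3 surface that converge to a flat orbifold ${\bf T}^4/\{\pm1\}$. The convergence is smooth away from the singular points, the diameters are bounded, and the volumes converge. Each $g_i$ is a static Ricci flow, with $V=2/t$. We claim that for fixed $t$,
\begin{equation}\label{kum}
\liminf_{i\to\infty}\mu(g_i,t)\ge\mu({\bf T}^4,t)-\ln2 .
\end{equation}
Let $u_i=v_i^2$ minimize $\W(g_i,\cdot,t)$ up to an error $1/i$. Testing with constants shows that $\W(g_i,u_i,t)$ is bounded above. The bounds on Ricci curvature, diameter and volume give a uniform imbedding $W^{1,2}\subset L^4$ \cite{Cr}. Since $\int v_i^2\ln v_i^2\le\ln\int v_i^4$, the $v_i$ are bounded in $W^{1,2}$ and in $L^4$. In particular, $v_i^2$ and $v_i^2\ln v_i^2$ are uniformly integrable.

After passing to a subsequence, the $v_i$ converge locally on the regular part of the orbifold, weakly in $W^{1,2}$ and strongly in $L^3$. The limit $v$ has $\|v\|_2=1$, and the entropy of $v^2$ is at most $\liminf\W(g_i,u_i,t)$. Points have zero capacity, so $v$ lifts to a function in $W^{1,2}({\bf T}^4)$. The lift of $v^2/2$ is a probability density whose entropy exceeds that of $v^2$ by $\ln2$. This proves \eqref{kum}.

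Now test the supposed inequality with a radial function supported in a small punctured ball around a singular point. Let $i\to\infty$, and then shrink the support by scaling, so that the last term in (c) drops out. On $\R^4/\{\pm1\}$, the supremum of $\|v\|_{p^*}/\|\nabla v\|_p$ over such functions is $2^{1/4}K(4,p)$. With \eqref{kum} we obtain
\[
2^{1/4}\exp\Big(\frac\beta4\big(\mu({\bf T}^4,t)-\ln2\big)\Big)\le1 .
\]
Letting $t\to0$ gives $\beta\ge1$.

(iii). Let $g(0)$ be the round metric on ${\bf S}^n$ with $Ric=\frac12g(0)$. Then $g(t)=(1-t)g(0)$ and $(1-t)V\to n/2$ as $t\to1$. By the Bakry--\'Emery log Sobolev inequality \cite{BE}, the constant density minimizes $\W(g(0),\cdot,1)$. Hence $\theta\to|{\bf S}^n|_{g(0)}^{1/n}(4\pi e)^{-1/2}$ as $t\to1$. Taking $E={\bf S}^n$ in the supposed inequality, we obtain
\[
\beta\ge\frac{n\omega_n^{1/n}}{\sqrt{2\pi en}} .
\]
By Stirling's formula, the right side tends to $1$ as $n\to\infty$.
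\end{proof}

\end{document}
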